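\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath,amsthm,bm}
\usepackage{cite}
\usepackage{hyperref}
\usepackage[top=3.2cm,bottom=3.0cm,left=2.8cm,right=2.8cm]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\begin{center}
{\Large \bf Classification and Liouville integrability of Yang-Baxter maps with $n\times n$ binomial Lax matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
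\end{center}

\vskip 1cm

\begin{abstract}
\noindent We study Yang-Baxter maps whose $n\times n$ Lax matrices are linear in the spectral parameter, with leading coefficients of any given rank and of arbitrary Jordan form. Among the symplectic leaves of the Sklyanin bracket on which the determinant has full degree, we determine exactly those which give a strong Lax matrix. We then prove that the resulting Yang-Baxter maps, and all their transfer maps of every period, are Liouville integrable. The parameters and the conjugacy classes which label the leaves are arbitrary, so the result includes cases where the spectrum of the monodromy matrix provides too few invariants. For $n=3$ this extends the work of Adamopoulou, Kouloukas and Papamikos from diagonal leading coefficients to all Jordan forms, and from individual maps to their whole transfer dynamics.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 16T25, 37J70, 14E05

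\noindent\textbf{Keywords:} Yang-Baxter maps, Lax matrices, Sklyanin bracket, transfer maps, Liouville integrability.

\section{Introduction}

\subsection{Yang-Baxter maps and transfer dynamics}

Set theoretical solutions of the Yang-Baxter (YB) equation, whose systematic study goes back to a question of Drinfeld \cite{Drinfeld}, are a source of discrete integrable systems \cite{Veselov}. We work over $\CC$. Suppose that an irreducible variety $\mathcal{X}_a$ is attached to each value of a parameter $a$. A family of birational maps $R_{a,b}:(x,y)\mapsto(u,v)$ of $\mathcal{X}_a\times\mathcal{X}_b$ is a parametric YB map if
\begin{equation}\label{YB}
R^{12}_{a,b}\circ R^{13}_{a,c}\circ R^{23}_{b,c}=R^{23}_{b,c}\circ R^{13}_{a,c}\circ R^{12}_{a,b}
\end{equation}
on $\mathcal{X}_a\times\mathcal{X}_b\times\mathcal{X}_c$, where the superscripts indicate the factors on which a map acts. It is reversible if $R_{b,a}(v,u)=(y,x)$, and quadrirational if $u(\cdot,y)$ and $v(x,\cdot)$ are birational for generic $y$ and $x$. A Lax matrix for $R_{a,b}$ satisfies
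\begin{equation}\label{ref}
\mathbf{L}(u,a,\lambda)\,\mathbf{L}(v,b,\lambda)=\mathbf{L}(y,b,\lambda)\,\mathbf{L}(x,a,\lambda)
\end{equation}
identically in $\lambda$. We call it strong if, for generic $(x,y)$, this equation has exactly one solution $(u,v)\in\mathcal{X}_a\times\mathcal{X}_b$.

A YB map generates transfer maps of any number of variables, which preserve the spectrum of a product of Lax matrices \cite{Veselov}. They are symplectic when the Lax matrices form symplectic leaves of a Poisson-Lie group \cite{RV}. A birational symplectic map in dimension $2d$ is called \emph{Liouville integrable} if it has $d$ functionally independent rational invariants in involution. Transfer maps are expected to have this property, see \cite[Section 2]{KP2011}. Involutivity of the spectral invariants is automatic in this setting. The difficulty is to produce enough independent invariants, a step which is left open, for example, in \cite{Kouloukas}. The spectrum alone does not always suffice (Remark \ref{rem:few}).

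\subsection{Binomial Lax matrices and the Sklyanin bracket}

We consider $n\times n$ Lax matrices $\mathbf{L}(X,a,\lambda)=X-\lambda K_a$, equipped with the Sklyanin bracket \cite{Sklyanin}
\begin{equation}\label{Skly}
\{\mathbf{L}(\lambda_1)\overset{\otimes}{,}\mathbf{L}(\lambda_2)\}=\Big[\frac{\mathcal{P}}{\lambda_1-\lambda_2},\,\mathbf{L}(\lambda_1)\otimes\mathbf{L}(\lambda_2)\Big],
\end{equation}
where $\mathcal{P}$ permutes the tensor factors. Three standard properties will be used. Relation \eqref{Skly} is preserved under multiplication by constant matrices on either side. It holds for a product of solutions whose entries Poisson commute with each other. Finally, it implies that the coefficients of $\det(\mathbf{L}(\lambda)-\mu I)$ are in involution. For $\mathbf{L}=X-\lambda K$ it reads
\begin{equation}\label{PB}
\{x_{ij},x_{kl}\}=K_{il}x_{kj}-K_{kj}x_{il},\qquad\text{that is,}\qquad \{X,\tr \Xi X\}=K\Xi X-X\Xi K
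\end{equation}
for constant $\Xi$. The coefficients of $\det(X-\lambda K)$ are Casimirs.

YB maps were obtained from the factorisation of matrix polynomials in \cite{Odesskii,GV}. Kouloukas and Papageorgiou \cite{KP2009,KP2011} constructed Poisson YB maps for commuting invertible $K_a$ of any size, and classified those of size two by Jordan form. Adamopoulou, Kouloukas and Papamikos \cite{APK} treated diagonal $K_a$ of size three. They derived an $8$-dimensional quadrirational map and two degenerations related to the Adler-Yamilov (AY) map \cite{AY,KRM}, and found complete sets of invariants for individual maps of dimension four and eight. The remaining Jordan forms were posed there as a problem.

In this paper $K_a$ and $K_b$ are any matrices of the same rank $r\geq1$. We say that a symplectic leaf of \eqref{PB} has \emph{full degree} if $\det(X-\lambda K)$ has degree $r$ on it. This holds for every leaf if $K$ is invertible, and for the generic leaves otherwise. For leaves of full degree we prove the following.
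\begin{itemize}
\item The Lax matrix is strong if and only if it can be brought to the normal form \eqref{normal} below, with commuting matrices $C_a$, $C_b$. It then defines a birational symplectic YB map (Proposition \ref{prop:nec} and Theorem \ref{thm:YB}).
\item Each of these maps, and each of their transfer maps, is Liouville integrable, for all $n$, all periods and all values of the parameters (Theorem \ref{thm:main}).
\end{itemize}

The second statement is the main result, and the closest earlier work is the following. The Hamiltonian systems defined by the spectral invariants are known to be completely integrable in generic situations, in particular when the monodromy is twisted by a matrix with distinct eigenvalues, see \cite{HM,FP,FPT}. On a single conjugacy class, complete commuting families are known in all cases \cite{GS,PY}. Limits of commutative algebras at special parameters have been studied in \cite{Vinberg,IR}. As far as we know, Liouville integrability of the transfer maps has not been established before for arbitrary leaves and arbitrary Jordan forms. Our method is to show that every such map is a limit of generic ones, and to carry the invariants to the limit by an argument of Ziglin \cite{Ziglin}.

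\section{Yang-Baxter maps with $n\times n$ Lax matrices}

\subsection{The normal form of the Lax matrices}

We put $s=n-r$, and write $n\times n$ matrices in blocks of sizes $r$ and $s$. The group of invertible block diagonal matrices is denoted by $\cG$. If $s=0$, all blocks other than the upper left one are absent.

\begin{proposition}\label{prop:nec}
Let $\cS_a,\cS_b$ be leaves of full degree for $K_a,K_b$. Suppose that, for some $(X,Y)\in\cS_a\times\cS_b$, equation \eqref{ref} has exactly one solution $(U,V)\in\cS_a\times\cS_b$. Then in a suitable basis
\[
K_a=\diag(\hat K_a,0),\qquad K_b=\diag(\hat K_b,0),
\]
and the lower right blocks $D_a,D_b$ of $X,Y$ are constant on the leaves. The matrices $C_a=\diag(\hat K_a,D_a)$ and $C_b=\diag(\hat K_b,D_b)$ are invertible and commute.
\end{proposition}

\begin{proof}
The terms of degree two in \eqref{ref} give $K_aK_b=K_bK_a$. Assume that $\rank K_aK_b<r$. Then there are nonzero vectors $f=K_bf'$ and $g^T=g'^TK_a$ with $K_af=0$ and $g^TK_b=0$. In particular $g^Tf=0$. By \eqref{PB}, the Hamiltonian flows with $\Xi=fg'^T$ on $\cS_a$ and with $\Xi=f'g^T$ on $\cS_b$ are
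\[
U_\theta=U(I-\theta fg^T),\qquad V_\theta=(I+\theta fg^T)V .
\]
They multiply $U-\lambda K_a$ on the right and $V-\lambda K_b$ on the left by mutually inverse matrices, so every $(U_\theta,V_\theta)$ solves \eqref{ref}. Moreover $Uf\neq0$, since $\det(U-\lambda K_a)\not\equiv0$. This contradicts uniqueness.

Hence $\rank K_aK_b=r$. The matrices $K_a$, $K_b$ and $K_aK_b=K_bK_a$ therefore have the same image and the same kernel, and these two subspaces are complementary. In an adapted basis $\hat K_a,\hat K_b$ are invertible, and \eqref{PB} shows that $D_a,D_b$ are Casimirs. The coefficient of $(-\lambda)^r$ in $\det(X-\lambda K_a)$ is $\det\hat K_a\det D_a$, so $D_a$ is invertible, and $(X-\lambda K_a)^{-1}\to\diag(0,D_a^{-1})$ as $\lambda\to\infty$. The same holds for $b$. Inverting \eqref{ref} and letting $\lambda\to\infty$ gives $D_aD_b=D_bD_a$.
\end{proof}

The matrix $C_a^{-1}\mathbf{L}$ has leading coefficient $-E$, where $E=\diag(I,0)$, and its lower right block is $I$. We can thus write
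\begin{equation}\label{normal}
\mathbf{L}(x,a,\lambda)=C_a\,\ell(x,\lambda),\qquad
\ell(x,\lambda)=\begin{pmatrix}A-PQ-\lambda I&P\\-Q&I\end{pmatrix},\qquad x=(A,P,Q).
\end{equation}
We will also use the factorisation
\begin{equation}\label{gauss}
\ell(x,\lambda)=\begin{pmatrix}I&P\\0&I\end{pmatrix}\begin{pmatrix}A-\lambda I&0\\0&I\end{pmatrix}\Gamma(-Q),\qquad
\Gamma(Q):=\begin{pmatrix}I&0\\Q&I\end{pmatrix}.
\end{equation}
Lax matrices of this shape belong to the family studied in \cite{FP}.

Formula \eqref{PB} with $K=E$ shows that $P,Q$ are canonical variables, $\{Q_{kl},P_{ij}\}=\delta_{kj}\delta_{li}$. It also shows that the upper left block of $\ell$ and the matrix $-PQ$ have the same brackets with $P$ and $Q$. It follows that $A$ Poisson commutes with $P,Q$ and obeys the Lie-Poisson bracket of $\gl_r$, which is \eqref{PB} with $K=I$. The leaves are therefore
\[
\cS_a=\cO_a\times\Mat_{r\times s}\times\Mat_{s\times r},
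\]
where $\cO_a\subset\gl_r$ is any conjugacy class. From now on the YB parameter is the pair $a=(C_a,\cO_a)$, and $\mathcal{X}_a=\cS_a$.

The group $\cG$ acts symplectically on each leaf by $\ell(g\cdot x,\lambda)=g\,\ell(x,\lambda)g^{-1}$. Explicitly, $g\cdot x=(g_1Ag_1^{-1},g_1Pg_2^{-1},g_2Qg_1^{-1})$ for $g=\diag(g_1,g_2)$.

\subsection{Reduction to symplectic leaves}

We need coordinates on the leaves which behave well when eigenvalues collide. A \emph{type} is a sequence $\tau=((m_1,\alpha_1),\dots,(m_k,\alpha_k))$ of positive integers $m_i$ with sum $r$ and complex numbers $\alpha_i$, not necessarily distinct. A \emph{$\tau$-flag} of $A\in\gl_r$ is a flag $0=F_0\subset\dots\subset F_k=\CC^r$ with
\[
\dim F_i/F_{i-1}=m_i,\qquad (A-\alpha_iI)F_i\subset F_{i-1}.
\]
Let $\cO_\tau$ be the conjugacy class with the following property: for every $\gamma$, the nonzero numbers $\dim\ker(A-\gamma I)^j-\dim\ker(A-\gamma I)^{j-1}$, $j\geq1$, are the $m_i$ with $\alpha_i=\gamma$, arranged in decreasing order. Every class is of this form. The class $\cO_\tau$ does not depend on the order of the pairs in $\tau$, and its dimension is $r^2-\sum m_i^2$.

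\begin{lemma}[\cite{Kraft,Hesselink}, see also {\cite[Chapter 7]{CM}}]\label{lem:flag}
The matrices which have a $\tau$-flag form the closure of $\cO_\tau$. A matrix in $\cO_\tau$ has exactly one $\tau$-flag.
\end{lemma}

In the nilpotent case this is the description of Richardson classes in $\gl_r$, and the general case follows by splitting into generalised eigenspaces. The flag is an equivariant, hence regular, function on $\cO_\tau$. We record two consequences.

\begin{lemma}\label{lem:cons}
\textup{(i)} Let $A\in\cO_{\sigma\tau}$, where $\sigma\tau$ is the concatenation of two types. There is exactly one $A$-invariant subspace such that the restriction of $A$ is of class $\cO_\sigma$ and the quotient operator is of class $\cO_\tau$. It is a member of the $\sigma\tau$-flag of $A$.

\textup{(ii)} Keep the $m_i$ fixed and let $\tau_\nu\to\tau$. If $A_\nu\in\overline{\cO_{\tau_\nu}}$ and $A_\nu\to A\in\cO_\tau$, then $A_\nu\in\cO_{\tau_\nu}$ for large $\nu$, and the flag of $A_\nu$ tends to the flag of $A$.
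\end{lemma}

\begin{proof}
(i) Such a subspace extends to a $\sigma\tau$-flag, so it is unique. Conversely, take the member of the flag which has the required dimension. By equivariance, the classes of the restriction and of the quotient are the same for all $A\in\cO_{\sigma\tau}$. Taking for $A$ a generic matrix with a prescribed $\sigma\tau$-flag, we see that they are $\cO_\sigma$ and $\cO_\tau$.

(ii) The dimension of the class of a matrix is lower semicontinuous. All the $\cO_{\tau_\nu}$ have the dimension of $\cO_\tau$, and the classes in their boundaries have smaller dimension. This gives the first claim. The flag variety is compact and every limit point of the flags is a $\tau$-flag of $A$, which gives the second.
\end{proof}

We use the Darboux coordinates of \cite{Babich,FP}. Put $\chi_\tau=\alpha_1I$ if $k=1$. If $\tau'$ is $\tau$ without its last pair, put
\begin{equation}\label{chart}
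\chi_\tau=\Gamma(q)\,T\,\Gamma(-q),\qquad T=\begin{pmatrix}\chi_{\tau'}&p\\0&\alpha_kI\end{pmatrix}.
\end{equation}
Here the blocks have sizes $r-m_k$ and $m_k$, and $p,q$ are new canonical variables with the same brackets as $P,Q$. The matrix $\chi_\tau$ is polynomial in the $\alpha_i$ and in $\dim\cO_\tau$ canonical variables.

\begin{lemma}\label{lem:chart}
The map $\chi_\tau$ is Poisson and birational onto $\cO_\tau$. The coordinates of a generic $A\in\cO_\tau$ are regular functions of $A$ and of its flag, and these functions do not involve the $\alpha_i$.
\end{lemma}

\begin{proof}
Let $h=\tr\Xi\chi_\tau$ and $\Theta=\Gamma(-q)\Xi\Gamma(q)$. Then
\[
dh=\tr(\Theta_{11}\,d\chi_{\tau'})+\tr(\Theta_{21}\,dp)+\tr([T,\Theta]_{12}\,dq).
\]
By induction, the flow of $h$ is $\dot\chi_{\tau'}=[\Theta_{11},\chi_{\tau'}]$, $\dot q=\Theta_{21}$, $\dot p=[\Theta,T]_{12}$. If $\Theta_-$ is the strictly lower block triangular part of $\Theta$, these equations say that $\Gamma(-q)\dot\Gamma(q)=\Theta_-$ and $\dot T=[\Theta-\Theta_-,T]$. Hence $\dot\chi_\tau=[\Xi,\chi_\tau]$, and $\chi_\tau$ is Poisson.

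By construction, $\chi_\tau$ has a $\tau$-flag in which each $F_i$ is a graph over the first $\dim F_i$ coordinates. Conversely, given a matrix $A$ with such a flag, $F_{k-1}$ is the graph of $q$, and $\Gamma(-q)A\Gamma(q)$ gives $p$ and $\chi_{\tau'}$. We recover the other coordinates by induction. The flag of a generic $A\in\cO_\tau$ is of this kind, and it is unique.
\end{proof}

Together with $P$ and $Q$, these variables form Darboux coordinates on a leaf. We denote such coordinates, on a leaf or on a product of leaves, by $\xi$.

\subsection{The principal parametric Yang-Baxter map}

Let $C_a$ and $C_b$ commute. Moving them to the left of both sides of \eqref{ref}, we find that \eqref{ref} is equivalent to
\begin{equation}\label{twist}
\ell(C_b^{-1}\cdot u,\lambda)\,\ell(v,\lambda)=\ell(C_a^{-1}\cdot y,\lambda)\,\ell(x,\lambda).
\end{equation}
It is thus enough to solve the problem for $C_a=C_b=I$. Write
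\[
x=(A,P_1,Q_1),\quad y=(B,P_2,Q_2),\quad u=(\tilde A,\tilde P_1,\tilde Q_1),\quad v=(\tilde B,\tilde P_2,\tilde Q_2).
\]
The terms of degree one in $\ell(u)\ell(v)=\ell(y)\ell(x)$ give $\tilde P_2=P_1$, $\tilde Q_1=Q_2$ and
\[
(\tilde A-\tilde P_1\tilde Q_1)-(B-P_2Q_2)=(A-P_1Q_1)-(\tilde B-\tilde P_2\tilde Q_2)=:Z .
\]
The constant terms of the off-diagonal blocks determine $\tilde P_1$ and $\tilde Q_2$. With $W=I-P_1Q_2$ we obtain
\begin{equation}\label{map}
\begin{aligned}
\tilde A&=B+ZW,&\qquad \tilde P_1&=P_2-ZP_1,&\qquad \tilde Q_1&=Q_2,\\
\tilde B&=A-WZ,& \tilde P_2&=P_1,& \tilde Q_2&=Q_1+Q_2Z .
\end{aligned}
\end{equation}
The lower right block is then satisfied, and the constant term of the upper left block is the Riccati equation
\begin{equation}\label{riccati}
ZA-BZ=ZWZ .
\end{equation}

Suppose that $\cO_a$ and $\cO_b$ have no common eigenvalue and that $\tilde B\in\cO_b$. By \eqref{riccati} the kernel of $Z$ is $A$-invariant, and $\tilde B=A$ on it, so it is zero. Hence $S=Z^{-1}$ is the unique solution of a Sylvester equation:
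\begin{equation}\label{sylv}
AS-SB=I-P_1Q_2,\qquad \tilde A=S^{-1}AS,\qquad \tilde B=SBS^{-1}.
\end{equation}
For $r=1$ this is the vector AY map \cite{KRM}. For scalar $A,B$ it is a matrix AY map, cf.\ \cite{KRN}. The next theorem also allows common eigenvalues.

\begin{thm}\label{thm:YB}
Let the matrices $C_a\in\cG$ commute with each other and let the classes $\cO_a$ be arbitrary. Then \eqref{normal} is a strong Lax matrix of a reversible, birational and symplectic YB map $R_{a,b}$, given by \eqref{twist}--\eqref{riccati}. This map is quadrirational if $s=0$ and $\cO_a,\cO_b$ have no common eigenvalue. It is not quadrirational if $s>0$.
\end{thm}

\begin{proof}
By \eqref{twist} we may take $C_a=C_b=I$, except in Step 5. Let $\cO_a=\cO_\tau$ and $\cO_b=\cO_\sigma$.

\emph{Step 1: existence and uniqueness.} We use the classical correspondence between factorisations and invariant subspaces \cite{GLR}. For the $2r\times2r$ matrix
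\[
\cT=\begin{pmatrix}A&W\\0&B\end{pmatrix}\qquad\text{we have}\qquad
\Gamma(Z)\,\cT\,\Gamma(-Z)=\begin{pmatrix}A-WZ&W\\ZA-BZ-ZWZ&B+ZW\end{pmatrix}.
\]
Thus \eqref{riccati} says that the graph of $-Z$ is $\cT$-invariant. The restriction of $\cT$ to this graph is $\tilde B$, and the quotient operator is $\tilde A$.

The matrix $\cT$ lies in the closure of $\cO_{\tau\sigma}=\cO_{\sigma\tau}$. If it lies in the class itself, Lemma \ref{lem:cons}(i) gives a unique invariant subspace $F(\cT)$ with restriction of class $\cO_b$ and quotient of class $\cO_a$. Let $\Omega_{a,b}\subset\cS_a\times\cS_b$ be the Zariski open set where $\cT\in\cO_{\sigma\tau}$ and $F(\cT)$ is transversal to $0\oplus\CC^r$. On this set \eqref{ref} has exactly one solution in $\cS_a\times\cS_b$, and the solution is a regular function of $(x,y)$.

To see that $\Omega_{a,b}$ is not empty, consider all matrices $\cT$ with $A\in\cO_a$, $B\in\cO_b$ and arbitrary $W$. They form an irreducible variety, which meets $\cO_{\tau\sigma}$ by Lemma \ref{lem:cons}(i). The block upper triangular group acts on this variety by conjugation, and it permutes the complements of $\CC^r\oplus0$ transitively. Some complement is transversal to $F(\cT)$, so both conditions hold on a non-empty open subset. Choose a point of this subset with $W$ invertible. Conjugation by $\diag(W^{-1},I)$ preserves both conditions and gives $W=I$, which is attained for $P_1=0$.

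\emph{Step 2: birationality.} Since $I-\tilde P_2\tilde Q_1=W$, the matrix $\cT$ of the pair $(v,u)$ is $\Gamma(Z)\cT\Gamma(-Z)$, which lies in $\cO_{\sigma\tau}$. The problem for $(v,u)$ has the solution $(y,x)$. Hence $(v,u)\in\Omega_{b,a}$ and $R_{b,a}(v,u)=(y,x)$. So $R_{a,b}$ is birational and reversible.

If $s>0$, then $\tilde Q_1$ does not depend on $x$, and the map is not quadrirational. If $s=0$ and \eqref{sylv} applies, then $S^{-1}=\tilde A-B=A-\tilde B$. Consequently $A=S\tilde AS^{-1}$ is a rational function of $(\tilde A,B)$, and $B=S^{-1}\tilde BS$ is a rational function of $(A,\tilde B)$. This proves quadrirationality.

\emph{Step 3: the symplectic property.} We argue as in \cite{RV}. Both $\ell(u)\ell(v)$ and $\ell(y)\ell(x)$ satisfy \eqref{Skly}, so the brackets of their coefficients are given by the same polynomials in these coefficients. Therefore $R_{a,b}$ preserves the brackets between the coefficients of $\ell(u)\ell(v)$. By uniqueness, the map $(u,v)\mapsto\ell(u)\ell(v)$ is injective on $R_{a,b}(\Omega_{a,b})$. Its coefficients thus include local coordinates at a generic point, and $R_{a,b}$ is symplectic.

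\emph{Step 4: dependence on the parameters.} Call a family of birational maps $\Phi_\eta$ of $\CC^{2d}$ \emph{continuous} if, for each $\eta_0$ and generic $\xi_0$, the value $\Phi_\eta(\xi)$ is defined near $(\xi_0,\eta_0)$ and is continuous at this point. Compositions of continuous families are continuous.

Fix the multiplicities in $\tau$ and $\sigma$, let the eigenvalues vary, and use Darboux coordinates. The matrix $\cT$ is polynomial in $\xi$ and in the eigenvalues. By Lemma \ref{lem:cons}(ii), $F(\cT)$ is continuous at generic $\xi_0$, and hence so are $Z$ and the matrices \eqref{map}. By Lemmas \ref{lem:cons}(ii) and \ref{lem:chart}, so are the coordinates of $\tilde A$ and $\tilde B$. The maps \eqref{map} therefore form a continuous family. For the same reason, the maps $x\mapsto g\cdot x$ form a continuous family with respect to $g$ and the eigenvalues.

\emph{Step 5: the YB equation.} By Step 4 it suffices to prove \eqref{YB} when the spectra of $\cO_a,\cO_b,\cO_c$ are pairwise disjoint. The two sides of \eqref{YB} give two factorisations of $\mathbf{L}(z,c)\mathbf{L}(y,b)\mathbf{L}(x,a)$ in the order $a,b,c$. After moving the constant matrices to the left, we have to show that $\ell_1\ell_2\ell_3=\ell_1'\ell_2'\ell_3'$ implies $\ell_i=\ell_i'$, where $\ell_i$ and $\ell_i'$ lie on the same leaf.

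The upper right block of the product is $\lambda^2P_3+O(\lambda)$, so $P_3=P_3'$. Then \eqref{gauss} shows that $\ell_3\ell_3'^{-1}\to I$ as $\lambda\to\infty$. The two sides of $\ell_3\ell_3'^{-1}=(\ell_1\ell_2)^{-1}\ell_1'\ell_2'$ can only have poles in disjoint sets, so they have none. Hence $\ell_3=\ell_3'$. The same argument applied to $\ell_1\ell_2=\ell_1'\ell_2'$ completes the proof.
\end{proof}

For $s=0$ and generic classes, $R_{a,b}$ is the map of \cite{KP2011}. Step 1 is an elementary counterpart of the birationality of the multiplication of slices in the affine Grassmannian \cite{BFN}.

\section{Liouville integrability}

\subsection{Transfer maps}\label{sec:transfer}

Consider a chain of $N$ sites with parameters $a_i=(C_i,\cO_i)$, where the $C_i\in\cG$ commute. Its phase space $\cS_{a_1}\times\dots\times\cS_{a_N}$ has dimension
\[
2d=2Nrs+\sum_{i=1}^N\dim\cO_i ,
\]
and its monodromy matrix is $M=\mathbf{L}(x_N,a_N,\lambda)\cdots\mathbf{L}(x_1,a_1,\lambda)$. We use two kinds of moves, in which the parameters travel with the sites:
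\begin{align*}
e_i&:\ (x_i,x_{i+1})\mapsto(v,u),\quad\text{where }(u,v)=R_{a_i,a_{i+1}}(x_i,x_{i+1}),\\
\pi&:\ (x_1,\dots,x_N)\mapsto(x_2,\dots,x_N,x_1).
\end{align*}
The exchange $e_i$ preserves $M$, and the shift $\pi$ conjugates it. By a \emph{transfer map} we mean any composition of moves which restores the sequence $(a_1,\dots,a_N)$. It is birational and symplectic, and it preserves the coefficients of $\det(M-\mu I)$, which we call the spectral invariants.

The maps of \cite{Veselov} are $\pi^{-1}e_{N-1}\cdots e_1$ and its cyclic shifts. For $N=2$ the first of these is $R_{a_1,a_2}$ itself. For even $N$ and alternating parameters, $\pi e_1e_3\cdots e_{N-1}$ is the map of the periodic staircase problem \cite{PNC}.

We make two simplifications. First, if $a_i=a_{i+1}$ then $e_i$ is the identity, by uniqueness in \eqref{ref}. The transposition of any two sites with equal parameters is thus realised by a word $w^{-1}e_iw$ in the exchanges which acts as the identity. Appending such words, we may assume that \emph{the word defining a transfer map returns every site to its own position}.

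Second, put $\Lambda_i=C_{i-1}\cdots C_1$ and make the symplectic change of variables $x_i'=\Lambda_i^{-1}\cdot x_i$. Then $\mathbf{L}(x_i,a_i)=\Lambda_{i+1}\ell(x_i')\Lambda_i^{-1}$, so that
\begin{equation}\label{mono}
M=C\,\ell(x_N',\lambda)\cdots\ell(x_1',\lambda),\qquad C=C_N\cdots C_1 .
\end{equation}
An exchange $e_i$ does not alter $\Lambda_i$ or $\Lambda_{i+2}$. In the new variables it becomes the exchange $e_i^0$ defined by \eqref{map}, with no constant matrices. The shift becomes
\[
\pi_C:\ (x_1',\dots,x_N')\mapsto(x_2',\dots,x_N',C^{-1}\cdot x_1'),
\]
followed by the simultaneous action of $C_1$ on all sites. The simultaneous action of an element of $\cG$ which commutes with $C$ commutes with $e_i^0$ and $\pi_C$. Every transfer map therefore takes the form
\begin{equation}\label{pair}
\Phi=G\cdot\Psi_C,
\end{equation}
where $\Psi_C$ is a word in the $e_i^0$ and $\pi_C$, and $G$ is a product of the matrices $C_i$.

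Thus $\Phi$ depends on the $C_i$ only through the commuting \emph{pair} $(C,G)$. Moreover, \eqref{pair} makes sense for any commuting pair in $\cG$, and it preserves the spectrum of \eqref{mono}. Indeed, $\pi_C$ conjugates $M$ by $\ell(x_1')$, and the action of $G$ conjugates it by $G$.

We now drop the primes. We choose a type for each class $\cO_i$, keep its multiplicities fixed, and collect the eigenvalues of all $N$ types in a vector $\bm{\alpha}$. The spectral invariants are polynomials in $\xi\in\CC^{2d}$, $\bm\alpha$ and $C$.

\subsection{Generic parameters}

We compare the spectral invariants with the leading principal minors $\Delta_1,\dots,\Delta_n$ of the Lax matrices. This adapts the Gelfand-Tsetlin construction of \cite{GS} and the limit of \cite{Vinberg}.

\begin{proposition}\label{prop:generic}
For $(C,\bm\alpha)$ in a non-empty Zariski open set, $d$ of the spectral invariants are functionally independent functions of $\xi$.
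\end{proposition}

\begin{proof}
The condition is open, so one choice of $(C,\bm\alpha)$ is enough.

\emph{One site.} Take a type with distinct real $\alpha_i$. We claim that the coefficients of the polynomials $\Delta_k(\ell(x,\lambda))$ include
\[
d_1=rs+\tfrac12\Big(r^2-\sum m_i^2\Big)
\]
independent functions, which is half the dimension of the leaf.

Restrict to Hermitian $A\in\cO_\tau$ and $Q=P^*$, and let $p_1,\dots,p_s$ be the columns of $P$. Put $A^{(l)}=A-\sum_{j>s-l}p_jp_j^*$ for $0\leq l\leq s$. For $s<l<n$, let $A^{(l)}$ be the leading submatrix of $A^{(s)}$ of order $n-l$. Taking Schur complements in \eqref{normal} gives
\[
\Delta_{n-l}(\ell(x,\lambda))=\det(A^{(l)}-\lambda I),\qquad 0\leq l<n .
\]
The eigenvalues of $A^{(l)}$ interlace those of $A^{(l-1)}$, in the sense appropriate to a negative rank one perturbation if $l\leq s$, and to a principal submatrix if $l>s$. Both interlacing theorems have converses: every interlacing sequence is attained \cite[Section 4.3]{HJ}. Hence every interlacing array of eigenvalues occurs. The rows $l\leq s$ are obtained by choosing $p_s,\dots,p_1$ in turn. The other rows are those of a suitable matrix unitarily conjugate to $A^{(s)}$, and we apply this unitary transformation to $A$ and $P$.

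The rows $1\leq l<n$ have $rs+\frac12r(r-1)$ entries in total. In row $l$, exactly $\max(m_i-l,0)$ entries are forced to equal $\alpha_i$, provided that the unforced entries of the earlier rows are chosen in the interiors of their intervals. There are $\frac12\sum m_i(m_i-1)$ forced entries, and the remaining $d_1$ entries vary in an open set. So the vectors of coefficients of the $\Delta_k$ fill a real manifold of dimension $d_1$ in a real coordinate space. Such a manifold cannot lie in a complex algebraic variety of dimension less than $d_1$, and the claim follows.

By interpolation, the $d_1$ independent functions can be taken to be values $\Delta_k(\ell(x,\zeta))$ at points $\zeta$ different from the $\alpha_i$.

\emph{Many sites.} Start with such a type at every site, and add $i/\varepsilon$ to all the eigenvalues at site $i$. Let $M_0=\ell_N\cdots\ell_1$. Fix $j$, put $\lambda=\zeta+j/\varepsilon$, and let $\varepsilon\to0$. The factor $\ell_j$ equals the original matrix $\ell(x_j,\zeta)$. For $i\neq j$, \eqref{normal} and \eqref{gauss} give
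\[
\varepsilon\ell_i\to(i-j)E,\qquad \ell_i^{-1}\to I-E,\qquad \varepsilon^r\det\ell_i\to(i-j)^r .
\]
With $\kappa=\varepsilon^{N-1}/\prod_{i\neq j}(i-j)$, it follows that
\[
\kappa\,(M_0)_{11}\to(\ell_j)_{11},\qquad (M_0^{-1})_{22}\to(\ell_j^{-1})_{22},\qquad \kappa^r\det M_0\to\det\ell_j .
\]
For $k\leq r$ we use the first limit. For $k>r$ we use the other two and Jacobi's identity, by which $\Delta_k(M_0)/\det M_0$ is the complementary principal minor of $M_0^{-1}$. In both cases
\[
\kappa^{\min(k,r)}\,\Delta_k\big(M_0(\zeta+j/\varepsilon)\big)\to\Delta_k(\ell(x_j,\zeta)).
\]
The convergence is locally uniform in $\xi$, so the differentials converge too. The limits for different $j$ depend on different variables, and altogether they include $d$ independent functions. Hence, for some small $\varepsilon\neq0$, which we now fix, $d$ values of the polynomials $\Delta_k(M_0(\lambda))$ are independent.

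\emph{The matrix $C$.} Take $C=\diag(\theta,\theta^2,\dots,\theta^n)$. The coefficient of $(-\mu)^{n-k}$ in $\det(CM_0-\mu I)$ is the sum of the principal minors of $CM_0$ of order $k$. Divided by $\theta^{k(k+1)/2}$, it tends to $\Delta_k(M_0)$ as $\theta\to0$. So for small $\theta\neq0$ there are $d$ independent linear combinations of the spectral invariants.
\end{proof}

\subsection{Degenerate limits}

At special parameters the spectral invariants may become dependent. The lost invariants are recovered by the following version of Ziglin's lemma \cite{Ziglin}. Let $\mathcal{R}=\CC\{t\}[\xi]$ be the ring of polynomials in $\xi$ whose coefficients are convergent power series in $t$. Differentials are taken with respect to $\xi$ only.

\begin{lemma}\label{lem:ziglin}
Let $H_1,\dots,H_d\in\mathcal{R}$ satisfy $\omega=dH_1\wedge\dots\wedge dH_d\neq0$. Then there are $J_1,\dots,J_d\in\mathcal{R}$ which are polynomials in $H_1,\dots,H_d$ and $t^{-1}$, and which are functionally independent at $t=0$.
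\end{lemma}

\begin{proof}
We use induction on the order of vanishing $\nu$ of $\omega$ at $t=0$. If $\nu=0$, take $J_i=H_i$. Otherwise the polynomials $H_i^0=H_i|_{t=0}$ are algebraically dependent. Let $\Pi(H_1^0,\dots,H_d^0)=0$ be a nontrivial relation of least degree, and choose $j$ with $\partial_j\Pi\neq0$. By minimality, $(\partial_j\Pi)(H^0)\neq0$. Replace $H_j$ by $t^{-1}\Pi(H)\in\mathcal{R}$. This replaces $\omega$ by $t^{-1}(\partial_j\Pi)(H)\,\omega$, which has order $\nu-1$.
\end{proof}

\begin{thm}\label{thm:main}
Let $r\geq1$ and $s\geq0$. Let $C_1,\dots,C_N\in\cG$ be any commuting matrices and $\cO_1,\dots,\cO_N\subset\gl_r$ any conjugacy classes. Then every transfer map of the chain is Liouville integrable, with invariants which are polynomial in suitable Darboux coordinates. In particular, every YB map of Theorem \ref{thm:YB} is Liouville integrable.

If the $C_i$ are polynomials in two commuting block diagonal matrices, then one set of $d$ independent invariants in involution serves all transfer maps of the chain.
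\end{thm}

\begin{proof}
Write the map in the form \eqref{pair}. The variety of pairs of commuting matrices of a given size is irreducible \cite{MT,Gerstenhaber}. Hence the variety $\mathcal{B}$ of triples $(C,G,\bm\alpha)$, with $C,G\in\cG$ commuting, is irreducible. Let $\mathcal{B}^\circ$ be the Zariski open subset where $d$ spectral invariants are independent. It is not empty, by Proposition \ref{prop:generic} with $G=I$.

There is an irreducible algebraic curve in $\mathcal{B}$ which passes through the given parameters and meets $\mathcal{B}^\circ$. A local parameter on its normalisation gives a holomorphic germ $(C(t),G(t),\bm\alpha(t))$, which equals the given triple at $t=0$ and lies in $\mathcal{B}^\circ$ for small $t\neq0$.

Define $\Phi_t=G(t)\cdot\Psi_{C(t)}$ by the same word as $\Phi$, on the leaves with eigenvalues $\bm\alpha(t)$. The word returns every site to its position, so $\Phi_t$ maps this product of leaves to itself. In Darboux coordinates, the $\Phi_t$ form a continuous family of birational maps of $\CC^{2d}$, by Step 4 in the proof of Theorem \ref{thm:YB}, and $\Phi_0=\Phi$. The Poisson bracket is the canonical one for all $t$.

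Along the germ the spectral invariants belong to $\mathcal{R}$, and we can choose $d$ of them with $dH_1\wedge\dots\wedge dH_d\neq0$. Let $J_1,\dots,J_d$ be given by Lemma \ref{lem:ziglin}. For small $t\neq0$ they are polynomials in the spectral invariants, so
\[
\{J_i,J_j\}=0,\qquad J_i(\Phi_t(\xi),t)=J_i(\xi,t).
\]
Fix a generic $\xi$ and let $t\to0$. We conclude that the independent polynomials $J_i(\xi,0)$ are in involution and are invariant under $\Phi$.

For the last statement, replace the variety of pairs $(C,G)$ by the closure in $\cG^N$ of the set of $\cG$-conjugates of tuples of diagonal matrices. This variety is irreducible. It contains $(C_1,\dots,C_N)$, because the simultaneously diagonalisable pairs are dense among commuting pairs. The set $\mathcal{B}^\circ$ is again non-empty, as we may take $C_1$ diagonal and the other $C_i$ equal to $I$. A single germ $(C_1(t),\dots,C_N(t),\bm\alpha(t))$ now deforms all transfer maps at once, and the $J_i$ depend only on this germ.
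\end{proof}

\begin{remark}\label{rem:few}\rm
The passage to the limit cannot be avoided by a better count of the spectral invariants. Let $s=0$, $C_i=I$, and let some $\cO_i$ be non-scalar. The entries of $\Sigma=A_1+\dots+A_N$ generate simultaneous conjugation, so they Poisson commute with all spectral invariants. If $d$ of the latter were independent, the entries of $\Sigma$ would depend on them and would be in involution. This is false, since $\Sigma$ obeys the bracket of $\gl_n$ and is not identically scalar.

To see how new invariants arise, take $C(t)=I+t\Xi$. The coefficient of $(-\lambda)^{N-1}$ in $\tr M$ is $\tr\Sigma+t\tr\Xi\Sigma$. The first term is constant on the leaves, and the step in Lemma \ref{lem:ziglin} replaces this coefficient by $\tr\Xi\Sigma$.
\end{remark}

\section{Yang-Baxter maps with $3\times3$ Lax matrices}

Up to conjugation, a commuting family of $3\times3$ matrices lies in one of the five algebras
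{\small
\begin{equation}\label{five}
\begin{pmatrix}a_1&0&0\\0&a_2&0\\0&0&a_3\end{pmatrix},\
\begin{pmatrix}a_1&a_2&0\\0&a_1&0\\0&0&a_3\end{pmatrix},\
\begin{pmatrix}a_1&a_2&a_3\\0&a_1&a_2\\0&0&a_1\end{pmatrix},\
\begin{pmatrix}a_1&a_2&a_3\\0&a_1&0\\0&0&a_1\end{pmatrix},\
\begin{pmatrix}a_1&0&a_2\\0&a_1&a_3\\0&0&a_1\end{pmatrix}.
\end{equation}}%
This follows by splitting into joint generalised eigenspaces and triangularising, since two strictly upper triangular $3\times3$ matrices commute exactly when their superdiagonals are proportional.

By Proposition \ref{prop:nec} and Theorem \ref{thm:YB}, the following table lists all strong Lax matrices on leaves of full degree and positive dimension. Any two leaves belonging to the same commuting family can be paired.

\begin{center}
\begin{tabular}{c|l|l|c}
$\rank K_a$ & constant matrices & class of $A$ & $\dim\cS_a$\\ \hline
3 & $K_a$ in any algebra \eqref{five} & scalar plus rank one & 4\\
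3 & $K_a$ in any algebra \eqref{five} & non-derogatory & 6\\
2 & $\hat K_a$ diagonal or of Jordan type & scalar & 4\\
2 & $\hat K_a$ diagonal or of Jordan type & non-scalar & 6\\
1 & $D_a$ diagonal or of Jordan type & scalar & 4
\end{tabular}
\end{center}

Here Jordan type means upper triangular with equal diagonal entries. A leading coefficient with a nilpotent Jordan block of size two or three does not occur. Each algebra \eqref{five} is generated by at most two elements. Hence, by Theorem \ref{thm:main}, the transfer maps of any chain in the table share a complete set of invariants in involution.

The $8$- and $12$-dimensional maps of \cite{APK} are diagonal cases of the table. The quadrirational ones belong to the first two rows. The single degenerate limit belongs to the third row, with $P_i=X_i/a_i$ and $Q_i=a_ix_i$ in the notation of that paper. The vector AY map is the last row with $C_a=I$.

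The maps in the first row can be written in vector form, for any $n$ and any commuting invertible $K_a,K_b$. Let $A=\alpha I+fg^T$ and $K_a^{-1}BK_a=\beta I+hk^T$, and put
\[
\kappa_1=\frac{k^Tf}{\alpha-\beta},\qquad \kappa_2=\frac{g^Th}{\alpha-\beta+g^Tf-k^Th},
\]
where the denominators are constant on the leaves and are assumed to be nonzero. Then
\begin{equation}\label{rankone}
K_b^{-1}\tilde AK_b=\alpha I+\frac{(f-\kappa_1h)(g+\kappa_2k)^T}{1-\kappa_1\kappa_2},\qquad
\tilde B=\beta I+\frac{(h-\kappa_2f)(k+\kappa_1g)^T}{1-\kappa_1\kappa_2}.
\end{equation}
Indeed, the two rank one terms add up to $fg^T+hk^T$, and their traces are $g^Tf$ and $k^Th$. The constant term of \eqref{twist} follows from
\[
(g+\kappa_2k)^T(h-\kappa_2f)=\kappa_2(\alpha-\beta)(1-\kappa_1\kappa_2).
\]
For $K_a=K_b=I$, \eqref{rankone} is a form of the matrix soliton map of \cite{GV}.

The fourth row gives $12$-dimensional degenerate maps. If the classes have no common eigenvalue, they are given by \eqref{twist} and \eqref{map} with $Z=S^{-1}$, where \eqref{sylv} and the Cayley-Hamilton theorem yield
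\[
S=\big(A^2-(\tr B)A+(\det B)I\big)^{-1}\big(AW+WB-(\tr B)W\big).
\]

\section{Conclusions}

We classified the strong binomial Lax matrices of any size, with leading coefficients of equal rank, on the symplectic leaves of full degree. The corresponding YB maps and all their transfer maps are Liouville integrable. This confirms the expectation stated in \cite{KP2011} for this class of maps, and on these leaves it settles the question about Jordan forms raised in \cite{APK}.

For generic parameters the spectral invariants suffice. For special parameters the invariants are produced by the finite procedure of Lemma \ref{lem:ziglin}, and we do not have a closed formula for them in general.

Some cases remain outside the classification. We have not treated leaves on which the determinant has smaller degree, such as those of Toda type \cite{FP}, or pairs of leading coefficients of different ranks. Proposition \ref{prop:nec} also leaves room for YB maps with a nilpotent block in the leading coefficient, provided that their Lax matrix is not strong on the leaves. It would be interesting to know whether the deformation argument extends to these maps, and to trigonometric and elliptic Lax matrices.

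\end{document}
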